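\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\re}{\mathrm{Re\,}}
\newcommand{\im}{\mathrm{Im\,}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\numberwithin{equation}{section}

\title{A Short Proof of $L^2$ Well Posedness for First Order Systems
with a Lipschitz Symmetrizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
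G.~M\'etivier proved that the Cauchy problem for a first order system with
$W^{2,\infty}$ coefficients is well posed in $L^2$ as soon as the system has a
microlocal symmetrizer which is Lipschitz in $(t,x,\xi)$. We give a short proof
of this theorem. The symmetrizer acts as a Fourier multiplier in an auxiliary
variable, and the energy estimate follows from Taylor's formula and two lemmas
of a few lines each. No pseudo-differential or para-differential calculus is
used. We also give short proofs of the two companion theorems: microlocal and
full symmetrizers exist with the same smoothness, and symmetrizability does not
depend on the choice of the time direction.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}
\label{cauchy}
\left\{\begin{aligned}
&Lu := A_0(t,x)\D_t u+\sum_{j=1}^d A_j(t,x)\D_{x_j}u+B(t,x)u=f,\qquad t>0,\\
&u_{|t=0}=u_0,
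\end{aligned}\right.
\end{equation}
where the coefficients are bounded $N\times N$ matrices on $\RR^{1+d}$. We call
it \emph{well posed in $L^2$} if, for all $T>0$, $u_0\in L^2(\RR^d)$ and
$f\in L^1([0,T];L^2(\RR^d))$, it has exactly one solution
$u\in C^0([0,T];L^2(\RR^d))$, and
\begin{equation}
\label{estim}
\|u(t)\|_{L^2}\le Ce^{\gamma t}\|u(0)\|_{L^2}
+C\int_0^t e^{\gamma(t-s)}\|Lu(s)\|_{L^2}\,ds
\end{equation}
with $C$ and $\gamma$ depending only on $L$. Friedrichs \cite{Fr2} established
this property for symmetric hyperbolic systems. Outside that class, one uses
symmetrizers which depend on the frequency. Set
$A(t,x,\xi)=\sum_{j=1}^d\xi_jA_j(t,x)$.

\begin{defi}
A bounded matrix $S(t,x,\xi)$, positively homogeneous of degree $0$ in
$\xi\neq0$, is a microlocal symmetrizer if, for some $c>0$,
$$
SA_0=(SA_0)^*\ge c\,\Id,\qquad SA=(SA)^* .
$$
\end{defi}

By a theorem of Ivrii and Petkov \cite{IP}, the estimate \eqref{estim} requires
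the existence of such a matrix. The converse fails for variable coefficients
(\cite{Str,Met}), so some smoothness of $S$ must be assumed. When $S$ is
$C^\infty$ in $\xi$, it is enough that $S$ and the $A_j$ be Lipschitz in $(t,x)$
(see \cite{MetBook}). The principal result of M\'etivier's paper \cite{Met} is
that one derivative in $\xi$ suffices.

\begin{theo}[{\cite[Theorem 1.5]{Met}}]
\label{main}
Let the $A_j$ belong to $W^{2,\infty}(\RR^{1+d})$. If there is a microlocal
symmetrizer which is Lipschitz on $\RR^{1+d}\times S^{d-1}$, then \eqref{cauchy}
is well posed in $L^2$.
\end{theo}

Examples in \cite{Met} show that H\"older symmetrizers do not in general give
well posedness. Whether two derivatives of the coefficients are needed is asked
in \cite{CDFM}, and we do not address this question.

Our first goal is a simpler proof of Theorem~\ref{main}. The only earlier proof
that we know is the one in \cite{Met}. It cuts $u$ into dyadic blocks and
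applies to each block a Wick quantization of $S$ at the corresponding scale.
It then estimates the Gaussian tails which escape from each frequency block,
commutes the dyadic decomposition with the equation by para-differential
calculus, and bounds the oscillatory integrals which remain.

We keep from \cite{Met} the Gaussian wave packets of width $|\xi|^{-1/2}$, but
we do not decompose the solution or the equation. The frequency cut-off $\psi$
is placed in the symmetrizer. This produces no error term in the equation, since
$\psi^2S$ still symmetrizes $A$. We let $\psi^2S(t,x,\cdot)$ act on
$$
e^{-|y|^2/2}\,u(x+\eps y)
$$
as a Fourier multiplier in $y$, so that products and adjoints of symbols are
exact. Taylor's formula then splits the equation into three parts. The part of
size $\eps^{-2}$ is skew adjoint. The part of size $\eps^{-1}$ is reduced to
size $1$ by an identity, Lemma~\ref{lemid}. A single convolution estimate,
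Lemma~\ref{lemcut}, bounds all the terms of size $1$, makes them summable over
the scales, and shows that the energy is coercive. The tail estimates, the
para-differential calculus and the oscillatory integrals are no longer needed.

Lemma~\ref{lemid} is a commutator form of the integration by parts in
\cite[Proposition 2.4]{Met}. It expresses the Cauchy--Riemann equations
satisfied by wave packet transforms. For these transforms we refer to C\'ordoba
and Fefferman \cite{CF}, to Lerner \cite{Ler} for the Wick calculus, and to
Tataru \cite{Tat} for their use with nonsmooth coefficients.

\bigbreak

Our second goal is to shorten the proofs of the other two main results of
\cite{Met}, on which the local theory of \eqref{cauchy} rests. From now on,
\emph{regular} stands for one of the three properties continuous, Lipschitz or
$C^\infty$, the same one throughout a statement. For homogeneous symbols it
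refers to frequencies on the unit sphere. Write $a=(t,x)$, $\zeta=(\tau,\xi)$,
$e_0=(1,0)$, and denote the principal symbol by
$$
L(a,\zeta)=\tau A_0(a)+A(a,\xi).
$$
We say that $L$ is \emph{hyperbolic in the time direction} if $A_0^{-1}$ exists
and is bounded and the matrices $A_0^{-1}A$ have real spectrum. This holds when
there is a microlocal symmetrizer. The time-like directions at $a$ form the
component $\Gamma_a$ of $e_0$ in $\{\nu:\det L(a,\nu)\ne0\}$. Let $\cP$ be the
set of triples $(a,\nu,\zeta)$ with $\nu\in\Gamma_a$ and $\zeta\notin\RR\nu$. It
is the union of the subsets $\cP_\delta$, $\delta>0$, defined by
\begin{equation}
|\nu|<1/\delta,\qquad |\zeta|<1/\delta,\qquad |\det L(a,\nu)|>\delta,\qquad
\mathrm{dist}(\zeta,\RR\nu)>\delta .
\end{equation}

\begin{theo}[{\cite[Theorem 1.6]{Met}}]
\label{change}
If the $A_j$ are regular and there is a regular microlocal symmetrizer, then
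there is a matrix $S(a,\nu,\zeta)$ on $\cP$, positively homogeneous of degree
$0$ in $\zeta$, such that $SL(a,\nu)$ and $SL(a,\zeta)$ are hermitian. On each
$\cP_\delta$, $S$ is bounded and regular and $SL(a,\nu)$ is uniformly positive
definite.
\end{theo}

\begin{cor}
\label{plane}
With the hypotheses of Theorem~$\ref{main}$, let $\nu$ belong to all the cones
$\Gamma_a$ and satisfy $\inf_a|\det L(a,\nu)|>0$. Then the Cauchy problem with
time variable $\nu\cdot(t,x)$ is well posed in $L^2$.
\end{cor}

As in \cite{Met}, we pass from one direction to another through the following
notion, due to Friedrichs and Lax \cite{FL}. The scalar product of $\CC^N$ is
written $\la\cdot,\cdot\ra$.

\begin{defi}
A bounded matrix $\bS(a,\zeta)$, positively homogeneous of degree $0$ in
$\zeta\ne0$, is a full symmetrizer if $\bS(a,\zeta)L(a,\zeta)$ is hermitian. It
is positive at $a$ in the direction $\nu$ if there is $c>0$ such that
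$$
\re\la\bS(a,\zeta)L(a,\nu)u,u\ra\ge c|u|^2
\qquad\text{for }\zeta\ne0,\ u\in\ker L(a,\zeta).
$$
Positivity is uniform on a set of pairs $(a,\nu)$ if one constant $c$ serves for
all of them.
\end{defi}

\begin{theo}[{\cite[Theorem 1.9]{Met}}]
\label{equiv}
Let $L$ be hyperbolic in the time direction, with regular $A_j$. A regular
microlocal symmetrizer exists if and only if there is a regular full symmetrizer
which is uniformly positive in the direction $e_0$. Such a full symmetrizer is
positive in every direction $\nu\in\Gamma_a$, uniformly as long as $|\nu|$ and
$|\det L(a,\nu)|^{-1}$ stay bounded.
\end{theo}

In \cite{Met}, the Lipschitz case of these results is obtained from estimates on
eigenvalues and on the projectors of groups of eigenvalues, followed by an
induction which merges the closest eigenvalues. We replace all of this by the
one-line identity \eqref{divdiff}. We also obtain the positivity in all
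time-like directions directly, without the theory of lower order perturbations
of hyperbolic polynomials.

Theorem~\ref{main} is proved in Section~\ref{secL2}. The other results are
proved in Section~\ref{secsymb}, which is independent of Section~\ref{secL2} and
uses two lemmas on matrices from the appendix. No result of \cite{Met} is
assumed.


\section{A Lipschitz symmetrizer gives $L^2$ well posedness}
\label{secL2}

In this section we prove Theorem~\ref{main}. Since $SA_0\ge c\,\Id$ and $S$ is
bounded, $A_0^{-1}$ is bounded, and so belongs to $W^{2,\infty}$. Replace $L$ by
$A_0^{-1}L$ and $S$ by $SA_0$. After a change of the bounded matrix $B$, we have
\begin{equation}
\label{reduced}
L=\D_t+P+B,\qquad Pu=\sum_{j=1}^d\D_{x_j}(A_ju),
\end{equation}
with $S=S^*\ge c\,\Id$ and $SA=A^*S$.

The notations $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\RR^d_x)$ or to
$L^2(\RR^{2d}_{x,y})$. The constants $C$ do not depend on $u$, on $t$, or on the
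scale $\eps\in\,]0,1]$. Until Section~\ref{secproof}, $t$ is fixed and omitted.

\subsection{Gaussian windows and frequency cut-offs}

Let $g(y)=\pi^{-d/4}e^{-|y|^2/2}$ and
\begin{equation}
W_\eps u(x,y)=g(y)\,u(x+\eps y).
\end{equation}
Integrating first in $x$ gives $\|W_\eps u\|=\|u\|$. Since
$(\D_{y_j}+y_j)g=0$,
\begin{equation}
\label{CR}
\eps W_\eps\D_{x_j}u=\eps\D_{x_j}W_\eps u=(\D_{y_j}+y_j)W_\eps u .
\end{equation}

For a bounded matrix $M(x,\xi)$, let $\Op(M)=M(x,\eps D_y)$, where $D=-i\D$.
This is a Fourier multiplier in $y$, in which $x$ is only a parameter. Hence
$$
\Op(MM')=\Op(M)\Op(M'),\quad \Op(M)^*=\Op(M^*),\quad
\|\Op(M)\|\le\|M\|_{L^\infty},
$$
and $\Op(M)\ge0$ when $M\ge0$.

Fix real functions $\psi,\chi\in C_0^\infty(\RR^d\setminus\{0\})$, with $\chi=1$
on the support of $\psi$, and $\psi$ radial and normalized by
\begin{equation}
\label{normpsi}
\int_0^\infty\psi(\eps^2\xi)^2\,\frac{d\eps}{\eps}=1\qquad(\xi\ne0).
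\end{equation}
We measure $u$ at the scale $\eps$ by
$n_\eps(u)=\|\chi(\eps^2D_x)u\|+\eps\|u\|$. As $\chi$ is supported in an
annulus, Plancherel's theorem gives
\begin{equation}
\label{sum}
\int_0^1n_\eps(u)^2\,\frac{d\eps}{\eps}\le C\|u\|^2 .
\end{equation}

\begin{lem}
\label{lemcut}
Let $R(x,y)$ be a continuous matrix, $C^1$ in $y$, such that
\begin{equation}
\label{hypR}
|R|+|\nabla_yR|\le\kappa\,(1+|y|^2).
\end{equation}
Then, for $\vp=\psi$ or $\vp=\chi$,
\begin{equation}
\label{comm}
\big\|\vp(\eps D_y)RW_\eps u-RW_\eps\,\vp(\eps^2D_x)u\big\|
\le C\kappa\,\eps\|u\|.
\end{equation}
If $M(x,\xi)$ is bounded and vanishes for $\xi\notin\mathrm{supp}\,\psi$, then
\begin{equation}
\label{bound}
\big|\big(\Op(M)RW_\eps u,W_\eps w\big)\big|
\le C\kappa\,\|M\|_{L^\infty}\,n_\eps(u)\,n_\eps(w).
\end{equation}
\end{lem}

\begin{proof}
The matrix $b=gR$ satisfies
$|b|+|\nabla_yb|\le G(y):=C\kappa(1+|y|)^3g(y)$. With $h$ the inverse Fourier
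transform of $\vp$, the difference in \eqref{comm} equals
$$
\int h(z)\,\big[b(x,y-\eps z)-b(x,y)\big]\,u(x+\eps y-\eps^2z)\,dz .
$$
The bracket is bounded by $\eps|z|\int_0^1G(y-s\eps z)\,ds$, which does not
depend on $x$. So for fixed $z$ the integrand has norm at most
$\eps|z|\,|h(z)|\,\|G\|_{L^2}\|u\|$ in $L^2(\RR^{2d})$. Integrating in $z$ gives
\eqref{comm}.

The operator $RW_\eps$ has norm at most $\|G\|_{L^2}$. Thus \eqref{comm} implies
$\|\chi(\eps D_y)RW_\eps u\|\le C\kappa\,n_\eps(u)$, and in particular
$\|\chi(\eps D_y)W_\eps w\|\le Cn_\eps(w)$. Since $M=\chi M\chi$, this proves
\eqref{bound}.
\end{proof}

\subsection{The estimate at one scale}

The next identity shows that a factor $y_k$ gains a power of $\eps$ and costs
one derivative of the symbol.

\begin{lem}
\label{lemid}
For $M\in W^{1,\infty}(\RR^{2d})$, $u\in H^1(\RR^d)$ and $v=W_\eps u$,
\begin{equation}
2\big(\Op(M)\,y_kv,v\big)=-\eps\big(\Op(\D_{x_k}M+i\D_{\xi_k}M)v,v\big).
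\end{equation}
\end{lem}

\begin{proof}
Let $Z=y_k+\D_{y_k}-\eps\D_{x_k}$, so that $Z^*=y_k-\D_{y_k}+\eps\D_{x_k}$. By
\eqref{CR}, $Zv=0$, and hence $2y_kv=Z^*v$. Therefore
$$
2\big(\Op(M)y_kv,v\big)=\big(\Op(M)Z^*v,v\big)-\big(\Op(M)v,Zv\big)
=\big([\Op(M),Z^*]v,v\big).
$$
Now $\Op(M)$ commutes with $\D_{y_k}$, and Leibniz' rule, after a Fourier
transform in $y$, gives
$$
[\Op(M),\D_{x_k}]=-\Op(\D_{x_k}M),\qquad
[\Op(M),y_k]=-i\eps\,\Op(\D_{\xi_k}M).
$$
These formulas also show that $y_k$, $\D_{y_k}$ and $\D_{x_k}$ send $\Op(M)v$,
like $v$, into $L^2$, which justifies the integration by parts.
\end{proof}

Set $\sigma=\psi^2S$. This symbol is bounded, Lipschitz and compactly supported
in $\xi$. Both $\sigma$ and $\sigma A$ are hermitian.

\begin{prop}
\label{onescale}
For all $u\in H^1(\RR^d)$,
\begin{equation}
\big|\re\big(\Op(\sigma)W_\eps Pu,W_\eps u\big)\big|\le C\,n_\eps(u)^2 .
\end{equation}
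\end{prop}

\begin{proof}
Let $v=W_\eps u$. By \eqref{CR},
$$
W_\eps Pu=\frac1\eps\sum_j(y_j+\D_{y_j})\big(A_j(x+\eps y)\,v\big).
$$
Define $Q_j(x,y)$ and $R_j(x,y)$ by the two Taylor expansions
$$
A_j(x+\eps y)=A_j(x)+\eps Q_j
=A_j(x)+\eps\sum_ky_k\D_{x_k}A_j(x)+\eps^2R_j .
$$
Since $A_j\in W^{2,\infty}$,
$$
|Q_j|\le C|y|,\quad|\nabla_yQ_j|\le C,\quad
|R_j|\le C|y|^2,\quad|\nabla_yR_j|\le C|y|.
$$
Thus $y_jQ_j$ and $R_j$ satisfy \eqref{hypR} uniformly in $\eps$. Use the first
expansion with the factor $y_j$, and the second with
$\D_{y_j}=i\eps^{-1}(\eps D_{y_j})$. With $M_k=\sigma\,(A_k+i\D_{x_k}A)$, we get
\begin{equation}
\begin{aligned}
\Op(\sigma)W_\eps Pu=\frac{i}{\eps^2}\Op(\sigma A)v
&+\frac1\eps\sum_k\Op(M_k)\,y_kv\\
&+\sum_j\Big(\Op(\sigma)\,y_jQ_jv+i\,\Op(\xi_j\sigma)R_jv\Big).
\end{aligned}
\end{equation}
Take the scalar product with $v$. The first term gives a purely imaginary
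number, because $\sigma A$ is hermitian. The $M_k$ belong to $W^{1,\infty}$, so
by Lemma~\ref{lemid} the second term gives
$$
-\frac12\sum_k\big(\Op(\D_{x_k}M_k+i\D_{\xi_k}M_k)v,v\big).
$$
By \eqref{bound}, this quantity and the contribution of the last sum are
$O(n_\eps(u)^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{secproof}

The energy is the hermitian form
\begin{equation}
\cE_t(u,w)=(u,w)_{H^{-1}}
+\int_0^1\big(\Op(\sigma(t))W_\eps u,W_\eps w\big)\,\frac{d\eps}{\eps}.
\end{equation}
By \eqref{bound} and \eqref{sum},
\begin{equation}
\label{Ebound}
|\cE_t(u,w)|\le C\|u\|\|w\|,\qquad
|(\cE_t-\cE_s)(u,w)|\le C|t-s|\,\|u\|\|w\|.
\end{equation}
Proposition~\ref{onescale}, \eqref{sum} and the bound
$\|Pu\|_{H^{-1}}\le C\|u\|$ give
\begin{equation}
\label{EP}
|\re\cE_t(Pu,u)|\le C\|u\|^2\qquad(u\in H^1).
\end{equation}

\begin{lem}
\label{coercive}
For all $u\in L^2(\RR^d)$, one has $\|u\|^2\le C\,\cE_t(u,u)$.
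\end{lem}

\begin{proof}
Since $\sigma\ge c\,\psi^2\Id$, the estimate \eqref{comm} with $R=\Id$ yields
$$
\|\psi(\eps^2D_x)u\|^2\le C\big(\Op(\sigma)W_\eps u,W_\eps u\big)+C\eps^2\|u\|^2 .
$$
Let $0<\delta\le1$. By \eqref{normpsi},
$\int_0^\delta\psi(\eps^2\xi)^2\,d\eps/\eps=1$ for large $|\xi|$. Hence
$$
\|u\|^2\le C_\delta\|u\|_{H^{-1}}^2
+\int_0^\delta\|\psi(\eps^2D_x)u\|^2\,\frac{d\eps}{\eps}
\le C'_\delta\,\cE_t(u,u)+C\delta^2\|u\|^2 .
$$
The last constant does not depend on $\delta$, and we choose $C\delta^2\le1/2$.
\end{proof}

\begin{prop}
\label{apriori}
The estimate \eqref{estim} holds for all $u\in W^{1,1}([0,T];H^1(\RR^d))$.
\end{prop}

\begin{proof}
By \eqref{Ebound}, $E(t)=\cE_t(u(t),u(t))$ is absolutely continuous. Using also
\eqref{EP} and Lemma~\ref{coercive}, we have almost everywhere
$$
E'\le C\|u\|^2+2\re\cE_t(Lu-Pu-Bu,u)\le2\gamma E+C\sqrt E\,\|Lu\|.
$$
Since $\sqrt E$ is equivalent to $\|u\|$, Gronwall's lemma gives \eqref{estim}.
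\end{proof}

Existence and uniqueness now follow by the classical duality argument, which we
include for completeness. After reversal of time, the adjoint
$L^*=-\D_t-\sum A_j^*\D_{x_j}+B^*$ has the form \eqref{reduced}, with
coefficients $-A_j^*$. It has the Lipschitz symmetrizer $S^{-1}$, because
$S^{-1}A^*=AS^{-1}$. By Proposition~\ref{apriori},
$$
\sup_t\|\phi(t)\|\le C_T\|L^*\phi\|_{L^2([0,T]\times\RR^d)},
\qquad\phi\in C_0^\infty([0,T[\,\times\RR^d).
$$
The Riesz theorem therefore provides $u\in L^2([0,T]\times\RR^d)$ such that, for
these $\phi$,
$$
\int_0^T(u,L^*\phi)\,dt=(u_0,\phi(0))+\int_0^T(f,\phi)\,dt .
$$
Thus $Lu=f$, which implies $u\in W^{1,1}([0,T];H^{-1})$, and $u(0)=u_0$.

Now let $u\in L^2([0,T]\times\RR^d)$ be any solution of \eqref{cauchy}, and let
$J_n$ be standard mollifiers in $x$. Then $J_nu\in W^{1,1}([0,T];H^1)$.
Friedrichs' lemma \cite{Fr1} states that, for $b\in W^{1,\infty}(\RR^d)$, the
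operators $\D_{x_j}[b,J_n]$ are bounded on $L^2$ by $C\|b\|_{W^{1,\infty}}$ and
tend strongly to $0$. The $[B,J_n]$ are also uniformly bounded and tend strongly
to $0$. By dominated convergence, $LJ_nu\to f$ in $L^1([0,T];L^2)$.
Proposition~\ref{apriori} shows that $J_nu$ is a Cauchy sequence in
$C^0([0,T];L^2)$. So $u$ belongs to this space and satisfies \eqref{estim},
which also gives uniqueness. Theorem~\ref{main} is proved. \qed


\section{Symmetrizers in all time-like directions}
\label{secsymb}

In this section we prove Theorems~\ref{change} and \ref{equiv}. The symbol
$L(a,\zeta)$ has bounded regular coefficients and is hyperbolic in the time
direction. The variable $a$ is only a parameter, and could range over any open
subset of a Euclidean space.

\subsection{The cone of time-like directions}

Let $m(a,\nu)$ be the smallest eigenvalue of $A_0^{-1}L(a,\nu)$. It is
continuous, positively homogeneous in $\nu$, and satisfies
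$m(a,\nu+re_0)=m(a,\nu)+r$. Hence $\{\nu:m(a,\nu)>0\}$ is star-shaped about
$e_0$. This set is also open and closed in $\{\nu:\det L(a,\nu)\ne0\}$, so it is
$\Gamma_a$. In particular the sets $\cP_\delta$ are open. Since the determinant
is the product of the eigenvalues,
\begin{equation}
\label{minm}
m(a,\nu)\ge\frac{|\det(A_0^{-1}L(a,\nu))|}{|A_0^{-1}L(a,\nu)|^{N-1}}
\qquad(\nu\in\Gamma_a).
\end{equation}

The following lemma and its proof go back to G\aa rding \cite{Gar}. In this
proof and the next one we fix and omit $a$. We also take $A_0=\Id$, which
amounts to replacing $L$ by $A_0^{-1}L$ and a full symmetrizer $\bS$ by
$\bS A_0$.

\begin{lem}
\label{garding}
Let $\nu\in\Gamma_a$ and $\zeta\in\RR^{1+d}$. Then
\begin{equation}
\label{nonzero}
\det\big(L(a,\zeta)+zL(a,\nu)+wA_0\big)\ne0
\qquad\text{for }\im z\ge0,\ \im w>0,
\end{equation}
and $L(a,\nu)^{-1}L(a,\zeta)$ has real spectrum.
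\end{lem}

\begin{proof}
Fix $w$. The determinant is a polynomial in $z$ with leading coefficient
$\det L(\nu)\ne0$. It has no real root, since $L(\zeta+z\nu)$ has real spectrum
for real $z$. So the number of its roots in $\{\im z>0\}$ does not depend on
$\zeta$. For $\zeta=0$ the roots are $-w/\mu$, where $\mu>0$ runs over the
spectrum of $L(\nu)$. This number is therefore zero, which proves
\eqref{nonzero}.

For $\im z>0$ and $0<r<m(\nu)$, apply \eqref{nonzero} to $\pm\zeta$, $\nu-re_0$
and $w=rz$. It shows that $\pm L(\zeta)+zL(\nu)$ is invertible, which is the
second assertion.
\end{proof}

\subsection{Positivity of full symmetrizers}

\begin{prop}
\label{positive}
Let $\bS$ be a full symmetrizer, continuous in $\zeta\ne0$ and positive at $a$
in the direction $e_0$. For $\zeta\ne0$, the forms
$$
q_\nu(u,u')=\la\bS(a,\zeta)L(a,\nu)u,u'\ra
$$
are hermitian on $K=\ker L(a,\zeta)$, and $q_\nu\ge m(a,\nu)\,q_{e_0}$ on $K$
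for all $\nu\in\Gamma_a$.
\end{prop}

The first assertion is proved as in \cite{Met}. For the second, we use the
localization of the determinant at $\zeta$, in the sense of \cite{ABG}.

\begin{proof}
For small real $s\ne0$, the form
$$
s^{-1}\la\bS(\zeta+s\nu)L(\zeta+s\nu)u,u'\ra=\la\bS(\zeta+s\nu)L(\nu)u,u'\ra
$$
is hermitian on $K$. So is its limit $q_\nu$ as $s\to0$.

By Lemma~\ref{lemproj}, $\CC^N=K\oplus\mathrm{range}\,L(\zeta)$, and the
projector $\Pi$ on $K$ satisfies $\Pi^*\bS(\zeta)=\Pi^*\bS(\zeta)\Pi$. Hence
$q_\nu(u,u')=q_{e_0}(Yu,u')$ on $K$, where $Y=\Pi L(\nu)_{|K}$. In particular
$Y$ is self adjoint for the scalar product $q_{e_0}$.

Let $L'$ be the invertible restriction of $L(\zeta)$ to its range, and let
$k=\dim K$. In a basis adapted to the direct sum, divide the first $k$ columns
of the matrix below by $is$. This gives
$$
\lim_{s\to0^+}(is)^{-k}\det\big(L(\zeta)+isL(\nu)+is\mu\,\Id\big)
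=\det(Y+\mu\,\Id)\,\det L',
$$
locally uniformly in $\mu\in\CC$. If $\nu\in\Gamma_a$, the determinants on the
left have no zero in $\{\re\mu>0\}$, by \eqref{nonzero}. By Hurwitz's theorem,
neither has the nonzero polynomial on the right. Thus $Y$ has no negative
eigenvalue, and $q_\nu\ge0$. Applied to $\nu-re_0$, this gives
$q_\nu\ge r\,q_{e_0}$ for all $r<m(\nu)$.
\end{proof}

\subsection{Proof of Theorems~\ref{change} and \ref{equiv}}

{\bf a)} Let $S$ be a regular microlocal symmetrizer. The zeros of
$\det L(a,\cdot)$ lie in a fixed cone $\{|\tau|\le\rho|\xi|\}$. Take a real
$\theta\in C_0^\infty(\RR)$ equal to $1$ on $[-\rho,\rho]$. Then
$\theta(\tau/|\xi|)S(a,\xi)$, extended by $0$ at $\xi=0$, is a regular full
symmetrizer, uniformly positive in the direction $e_0$.

\medbreak
{\bf b)} Let $\bS$ be any regular full symmetrizer which is uniformly positive
in the direction $e_0$. Proposition~\ref{positive} and \eqref{minm} give the
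last assertion of Theorem~\ref{equiv}. For $p=(a,\nu,\zeta)\in\cP$ and
$\lambda\in\RR$, set
$$
X(p)=L(a,\nu)^{-1}L(a,\zeta),\qquad
F(p,\lambda)=\bS(a,\zeta-\lambda\nu)\,L(a,\nu).
$$
On $\cP_\delta$, the matrices $L(a,\nu)^{-1}$ and $X$ are bounded and regular.
By Lemma~\ref{garding}, the spectrum of $X$ stays in a bounded open interval
$I\subset\RR$. Since $|\zeta-\lambda\nu|>\delta$, $F$ is bounded and regular on
$\cP_\delta\times I$.

The product
$F\,(X-\lambda\Id)=\bS(a,\zeta-\lambda\nu)L(a,\zeta-\lambda\nu)$ is hermitian.
On $\ker(X-\lambda\Id)=\ker L(a,\zeta-\lambda\nu)$, the form $\la Fu,u'\ra$ is
hermitian and $\la Fu,u\ra\ge c_\delta|u|^2$ with $c_\delta>0$, by
Proposition~\ref{positive} and \eqref{minm}. So Lemma~\ref{lemproj} applies to
$X-\lambda\Id$. It shows that $X$ is diagonalizable, with eigenprojectors
$\Pi_\lambda$ bounded on $\cP_\delta$. Following \cite{Met}, define
\begin{equation}
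H(p)=\sum_\lambda\Pi_\lambda^*F(p,\lambda)\Pi_\lambda
=\sum_\lambda F(p,\lambda)^*\,\Pi_\lambda ,
\end{equation}
where $\lambda$ runs over the spectrum of $X(p)$. The two sums agree because
each term of the first is hermitian and, by \eqref{proj}, equal to
$\Pi_\lambda^*F(p,\lambda)$.

The first sum shows that $H$ and $HX$ are hermitian and that
$$
\la Hu,u\ra\ge c_\delta\sum_\lambda|\Pi_\lambda u|^2\ge c_\delta|u|^2/N .
$$
The second shows that $H$ is bounded and, by Lemma~\ref{lemfc}, regular on
$\cP_\delta$. Multiplying $\zeta$ by $s>0$ multiplies the eigenvalues by $s$ and
leaves $H$ unchanged. Thus $S(a,\nu,\zeta)=H(p)L(a,\nu)^{-1}$ has all the
properties listed in Theorem~\ref{change}.

\medbreak
{\bf c)} Steps a) and b) together prove Theorem~\ref{change}. For $\nu=e_0$ and
$\zeta=(0,\xi)$, step b) produces a regular microlocal symmetrizer. This is the
converse of a), and Theorem~\ref{equiv} is proved. \qed

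\begin{proof}[Proof of Corollary~$\ref{plane}$]
Choose linear coordinates $(t',x')$ with $dt'=\nu$. In these coordinates,
$S(a,\nu,\sum_j\xi'_j\,dx'_j)$ is a Lipschitz microlocal symmetrizer, and
Theorem~\ref{main} applies.
\end{proof}


\section{Appendix: Two lemmas on matrices}

\subsection{Bounds for the eigenprojectors}

The first lemma is a form of \cite[Proposition 6.1]{Met}.

\begin{lem}
\label{lemproj}
Let $X$ and $F$ be matrices such that $FX$ is hermitian and
$\re\la Fu,u\ra\ge c|u|^2$ on $\ker X$, with $c>0$. Then
$\CC^N=\ker X\oplus\mathrm{range}\,X$, and the corresponding projector $\Pi$ on
$\ker X$ satisfies
\begin{equation}
\label{proj}
\Pi^*F=\Pi^*F\,\Pi,\qquad|\Pi|\le|F|/c .
\end{equation}
\end{lem}

\begin{proof}
For $u\in\ker X$ and any $w$, we have $\la FXw,u\ra=\la w,FXu\ra=0$. If moreover
$u=Xw$, this forces $u=0$, so the sum is direct. The same relation then reads
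$\Pi^*F(\Id-\Pi)=0$. Finally,
$c|\Pi w|^2\le\re\la F\Pi w,\Pi w\ra=\re\la Fw,\Pi w\ra\le|F|\,|w|\,|\Pi w|$.
\end{proof}

\subsection{Functions of uniformly diagonalizable matrices}

The second lemma corresponds to \cite[Theorem 5.7]{Met}. Its proof borrows two
standard devices from the perturbation theory of self adjoint operators: the
double sum of Daletskii--Krein and Birman--Solomyak, and Fourier synthesis (see
the survey \cite{AP}).

\begin{lem}
\label{lemfc}
Let $\Omega\subset\RR^n$ be open and let $I\subset\RR$ be an open interval. Let
$X(p)$ be regular on $\Omega$ and diagonalizable, with spectrum in $I$ and
uniformly bounded eigenprojectors $\Pi_\lambda(p)$. If the matrix
$F(p,\lambda)$ is bounded and regular on $\Omega\times I$, then
$\Phi(p)=\sum_\lambda F(p,\lambda)\Pi_\lambda(p)$ is regular on $\Omega$.
\end{lem}

\begin{proof}
Denote by $\Pi_\lambda$ and $\Pi'_\mu$ the eigenprojectors of $X(p)$ and
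$X(p')$. Each family sums to $\Id$, so
\begin{equation}
\label{double}
\Phi(p)-\Phi(p')=\sum_{\lambda,\mu}\big(F(p,\lambda)-F(p',\mu)\big)\,
\Pi_\lambda\Pi'_\mu .
\end{equation}
There are at most $N^2$ terms, and
\begin{equation}
\label{divdiff}
(\lambda-\mu)\,\Pi_\lambda\Pi'_\mu=\Pi_\lambda\big(X(p)-X(p')\big)\Pi'_\mu .
\end{equation}

{\bf a)} \emph{The Lipschitz case.} By \eqref{divdiff}, each term of
\eqref{double} is bounded by
$$
C\big(|p-p'|+|\lambda-\mu|\big)\,|\Pi_\lambda\Pi'_\mu|\le C'|p-p'| .
$$

{\bf b)} \emph{The continuous case.} Fix $p$ and let $p'\to p$, so that
$\eta=|X(p)-X(p')|\to0$. The terms with $|\lambda-\mu|\le\sqrt\eta$ tend to $0$
by continuity of $F$. The others are $O(\sqrt\eta)$ by \eqref{divdiff}.

{\bf c)} \emph{The $C^\infty$ case.} We work near a point of $\Omega$, where the
spectrum stays in a compact part of $I$. After a cut-off, we can assume that $F$
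is compactly supported in $\lambda$. With $\widehat F$ its Fourier transform in
$\lambda$,
$$
\Phi(p)=\frac1{2\pi}\int_\RR\widehat F(p,s)\,e^{isX(p)}\,ds .
$$
The matrix $e^{isX}=\sum_\lambda e^{is\lambda}\Pi_\lambda$ is bounded. Duhamel's
formula
$$
\D_{p_j}e^{isX}=i\int_0^se^{i(s-r)X}\,(\D_{p_j}X)\,e^{irX}\,dr
$$
gives by induction $|\D_p^\alpha e^{isX}|\le C_\alpha(1+|s|)^{|\alpha|}$. All the
derivatives $\D_p^\alpha\widehat F$ decay rapidly in $s$, so we can
differentiate under the integral to any order.
\end{proof}


\end{document}
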